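\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tOh}{\tilde{\mathcal{O}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BR}{\underline{R}}
\newcommand{\MS}{\mathrm{SS}}

\title{The Price of Derandomizing Freivalds' Algorithm:\\ Fewer Random Bits and Matching Algebraic Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A product of $n\times n$ matrices can be verified in quadratic time with $\log n+\Oh(1)$ random bits. K\"unnemann asked whether a certificate can replace these bits. We determine how many of them it can replace when the verifier is algebraic.

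Using $\rho\log n+\Oh(1)$ random bits, we verify integer products on the word RAM in time $n^{\max\{2,\,\omega(1-\rho/2,1,1-\rho/2)\}+\eps}$ without a certificate, and in time $n^{\max\{2,\,\omega-\rho\}+\eps}$ with random access to one. For time $n^{2+\eps}$ it thus suffices to have $0.344\log n$ and $0.25\log n$ random bits, respectively. We prove that both trade-offs are optimal for algebraic verifiers over $\C$.

Our main technical contribution extends the second lower bound to all sufficiently large prime fields, for verifiers that are required to be sound only over $\F_p$ itself. In particular, such verifiers need time $\Omega(n^{\omega})$ if they use no randomness, whatever the certificate. Given the recently announced equality $\omega=9/4$, the price of near-quadratic algebraic verification is exactly $\frac14\log n$ random bits, and at least $\frac13\log n$ without a certificate. The question for unrestricted word RAM verifiers remains open.
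\end{abstract}

\section{Introduction}

Our knowledge of the matrix multiplication exponent $\omega$ has changed abruptly. After decades of bounds near $2.37$, OpenAI proved $\omega\le 9/4$~\cite{OpenAIa}, and a further preprint announces that $\omega=9/4$ over the complex numbers~\cite{OpenAIb}. If so, algebraic algorithms cannot compute matrix products in near-quadratic time, and the difference between computing a product and checking it is a permanent one.

Checking is easy with random bits. Freivalds~\cite{Freivalds79} tests $AB=C$ in time $\Oh(n^2)$ by applying both sides to a random vector, and $\log n+\Oh(1)$ bits suffice to choose the vector~\cite{KimbrelS93,NaorN93}. K\"unnemann~\cite{Kuennemann18} asked whether these bits can be traded for nondeterminism, that is, whether a deterministic verifier can run in time $\tOh(n^2)$ when it is given a certificate. Bennett et al.~\cite{BennettGGW24} ask for partial derandomization as well. Both problems are instances of the following question.
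\begin{center}
\itshape How fast can a matrix product be verified with $\rho\log n$ random bits,\\ with or without a certificate?
\end{center}

We answer it for \emph{algebraic} verifiers, which use field operations and zero tests and may guess field elements. Our algorithms also run on the word RAM. Our lower bounds do not cover word RAM verifiers that exploit the shortness of the entries, nor Boolean products, so these cases of K\"unnemann's question are not settled here. We have not checked the proof in~\cite{OpenAIb}. None of our theorems depends on it, and we use it only to turn lower bounds into numbers.

\subsection{Further Motivation and Consequences}

\emph{Power of Nondeterminism}: Our results show that certificates do not improve the exponent of algebraic verification when there is no randomness. As soon as there is a little, they do. If $\omega>2$, then for every $0<\rho\le\omega-2$ the optimal exponent over $\C$ is $\omega-\rho$ with a certificate, and at least $\omega-\rho\omega/3$ without one.

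\emph{Constraint Systems}: Proof systems commonly encode a statement as a \emph{rank-one constraint system} over a large prime field. This is a list of equations $\ell\cdot\ell'=\ell''$ between affine forms in the input and in auxiliary variables. Given one random challenge from the verifier, $\Oh(n^2)$ such constraints express $AB=C$. We show that without a challenge $\Omega(n^\omega)$ are necessary, once the prime is large enough.

\emph{The Avenue via Identity Testing}: K\"unnemann rewrites $AB=C$ as a univariate polynomial identity of size $N=\Oh(n^2)$ and asks for fast verifiers for these identities. Over large prime fields, every algebraic verifier for them that uses no randomness needs time $\Omega(N^{\omega/2})$.

\subsection{Algorithmic Results: Fewer Random Bits}

Let $\omega(a,b,c)$ be the exponent of multiplying an $n^a\times n^b$ matrix by an $n^b\times n^c$ matrix. The verifiers below always accept a correct product, given a suitable certificate. They accept a wrong product with probability at most $1/2$, whatever the certificate.

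\begin{theorem}\label{thm:alg}
Let $0\le\rho\le1$ and $\eps>0$. Products of $n\times n$ matrices with polynomially bounded integer entries can be verified with $\rho\log n+\Oh(1)$ random bits in time $\Oh(n^{\max\{2,e\}+\eps})$, where
\begin{enumerate}[label=(\roman*)]
\item $e=\omega(1-\frac\rho2,\,1,\,1-\frac\rho2)\le(6-\rho)^2/16$ without a certificate;
\item $e=\omega(1-\frac\rho2,\,1-\frac\rho4,\,1-\frac\rho2)\le(3-\rho)^2/(4-\rho)$ with a certificate of length $\Oh(n^{2+\eps})$;
\item $e=\omega-\rho\le\frac94-\rho$ with random access to a certificate of length $\Oh(n^{2+\rho/9+\eps})$.
\end{enumerate}
The same bounds hold for algebraic verifiers over $\C$, and over $\F_p$ for $p>n^2$.
\end{theorem}

The three bounds on $e$ reach $2$ at $\rho=6-4\sqrt2$, $\rho=2-\sqrt3$ and $\rho=1/4$. For comparison, running $\sqrt n$ tests of~\cite{KimbrelS93} as one rectangular product gives time $n^{2+\eps}$ with $\frac12\log n$ bits. We know of no smaller earlier bound for general integer products.

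\subsection{Structural Results: Matching Lower Bounds}

An algebraic verifier with $K$ \emph{seeds} uses $\log K$ random bits; Section~\ref{sec:prelim} gives the definition. Our first lower bound matches Theorem~\ref{thm:alg}(i).

\begin{theorem}\label{thm:nocert}
Let $n\ge2$ and $0\le\rho\le1$. An algebraic verifier over $\C$ with at most $n^\rho$ seeds and no certificate needs time
\[ T\ \ge\ \frac{n^{\omega(1-\rho/2,\,1,\,1-\rho/2)}}{2(1+\ln n)}. \]
\end{theorem}

Our main result matches Theorem~\ref{thm:alg}(iii). It allows certificates of any length.

\begin{theorem}\label{thm:cert}
For every $n\ge2$ there is a number $p_0(n)$ such that the following holds over $\F_p$ for every prime $p\ge p_0(n)$, and also over $\C$. An algebraic verifier with $K$ seeds and time $T$ satisfies $KT\ge n^\omega/36$.
\end{theorem}

The table collects the consequences for time $n^{2+\eps}$, for arbitrarily small $\eps$. Entries are multiples of $\log n$ random bits.
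\begin{center}
\begin{tabular}{l|c|c|c}
certificate & sufficient & necessary (algebraic) & necessary if $\omega=9/4$\\ \hline
none & $6-4\sqrt2<0.344$ & $3-6/\omega$ (over $\C$) & $1/3$\\
length $n^{2+\eps}$ & $2-\sqrt3<0.268$ & $\omega-2$ & $1/4$\\
random access & $\omega-2\le1/4$ & $\omega-2$ & $1/4$
\end{tabular}
\end{center}

The difficulty in Theorem~\ref{thm:cert} is that the verifier need not be sound over the algebraic closure of $\F_p$. Such freedom can be decisive: over $\Z$, Korec and Wiedermann~\cite{KorecW14} verify products deterministically with $\Oh(n^2)$ operations on long integers. We show that large prime fields offer no comparable shortcut. In particular, the bound applies to every method that works for infinitely many primes with an operation count independent of the prime, even if its constants depend on the prime arbitrarily.

We give no estimate for $p_0(n)$. Some largeness assumption is hard to avoid. For $p=n^{\Oh(1)}$, a verifier can guess the bits of the entries and simulate a Boolean circuit, so the same statement together with $\omega>2$ would give a superlinear Boolean circuit lower bound.

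\subsection{Further Related Work}

Much of the earlier work assumes that $AB-C$ is sparse. Under this promise there are faster deterministic algorithms~\cite{Kuennemann18,BennettGGW24,Graia26}, and $\frac\delta2\log n+\Oh(1)$ random bits detect $n^\delta$ errors~\cite{BennettGGW24}. We make no such promise.

Our algorithms combine known encodings. Polynomials with matrix blocks as coefficients, and interpolation across the products of a bilinear algorithm, are used in coded computation~\cite{YuMA17,YuMA20}. The latter also underlies the verifiable counting algorithms of Bj\"orklund and Kaski~\cite{BjoerklundK16}; see also Williams~\cite{Williams16}. We iterate it in the manner of the sum-check protocol~\cite{LundFKN92}.

As for lower bounds, Bennett et al.~\cite{BennettGGW24} give a barrier for independent tests of the form $L(AB-C)R=0$. A recent preprint of Chen~\cite{Chen26} gives an $\Omega(n^\omega)$ bound for deterministic verification over the reals, without certificates. Relating tests to computations through derivatives goes back to B\"urgisser and Lickteig~\cite{BuergisserL92}, and perturbing an equation to remove its multiplicity is an idea of B\"urgisser~\cite{Buergisser04}. Our argument for prime fields uses the classical link between projective duality and the cohomology of hyperplane sections~\cite{Brylinski86}.

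\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes the model and Section~\ref{sec:overview} explains the ideas. Theorem~\ref{thm:alg} is proved in Section~\ref{sec:alg}, Theorem~\ref{thm:nocert} in Section~\ref{sec:nocert}, and Theorem~\ref{thm:cert} in Section~\ref{sec:cert}. Section~\ref{sec:open} lists open questions.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the binary logarithm. The word RAM has words of $\Theta(\log n)$ bits.

\paragraph*{Algebraic Verifiers}
A \emph{computation tree} over a field $F$ has two kinds of inner nodes. One kind applies $+,-,\times$ or $/$ to inputs, constants from $F$, or earlier results. The other branches on whether such a value is zero. Leaves accept or reject, and division by zero rejects.

An \emph{algebraic verifier} with $K$ seeds and time $T$ consists of $K$ trees of depth at most $T$. Their inputs are $A,B,C\in F^{n\times n}$ and a common certificate $y$, which is a tuple of field elements of some fixed length. We require that
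\[ AB=C\quad\Longleftrightarrow\quad\text{for some $y$, more than half of the trees accept.} \]
The definition is nonuniform and permits two-sided error. The case $K=1$ is nondeterministic verification.

\paragraph*{Bilinear Complexity}
We write $\langle a,b,c\rangle$ for the tensor of the product of an $a\times b$ by a $b\times c$ matrix, and $\BR$ for border rank. Exponents and border ranks are taken in characteristic zero, the latter over an algebraically closed field. We use the following standard facts~\cite{BuergisserCS97}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{f:exp} The function $\omega(a,b,c)$ is the same over $\Q$ and $\C$. It is symmetric, homogeneous, subadditive and monotone, and raising one argument by $\eta$ raises it by at most $\eta$. Hence $\omega(a,b,c)\ge(a+b+c)\omega/3$.
\item\label{f:br} The tensors of border rank at most $r$ form a variety defined over $\Q$. Border rank is submultiplicative, and $\BR(\langle n^a,n^b,n^c\rangle)\ge n^{\omega(a,b,c)}$ whenever the three dimensions are integers.
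\item\label{f:bs} (Baur--Strassen) If a polynomial can be computed with $L$ nonscalar multiplications, then its gradient can be computed with $3L$, over the same field of constants.
\end{enumerate}
The numerical bounds in Theorem~\ref{thm:alg} come from the following extension of $\omega\le9/4$. It is a special case of~\cite[Theorem 1.2]{AmanovBZ26}, which follows Uzna\'nski:
\[ \omega(a,b,a)\le\frac{(a+2b)^2}{4b}\qquad\text{for }0<a\le b. \]

\section{Technical Overview}\label{sec:overview}

Our algorithms spread a matrix product over many smaller products, so that a wrong claim about the large one makes most claims about the small ones wrong. The random bits select one small product, which the verifier computes. Without a certificate, the small products must be linear functions of $AB$, so only the two outer dimensions can shrink. A certificate can supply the intermediate products of a fast bilinear algorithm, and then the inner dimension shrinks too.

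For the lower bounds, follow the verifier on a generic correct input. Its zero tests give equations $h(A,B,w)=0$, where $w$ consists of $C$ and the certificate. If their Jacobian with respect to $w$ is invertible, we can differentiate the equations twice and solve for the second derivatives of $C=AB$. These derivatives form the matrix multiplication tensor, and each multiplication of the verifier contributes two rank-one terms. If the Jacobian is singular, we instead solve $h=\mu\xi$ for a generic vector $\xi$ and let $\mu$ tend to $0$. This bounds the border rank.

Over $\F_p$ the perturbation is not enough. For a non-square $d$, the single equation $u^2-dv^2=0$ forces $u=v=0$. By nesting this form, all equations can be merged into one equation $G=0$. The correct product is then isolated among the zeros of $G$ over $\F_p$, although it lies on a hypersurface of zeros over the algebraic closure.

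We therefore perturb the gradient and solve $\nabla G=\mu\xi$. This has a solution near the correct point provided that $\nabla G$ takes every limiting direction there. To prove that it does, suppose that a generic direction $\xi$ is missed, and slice the hypersurface by the parallel hyperplanes with normal $\xi$. The cohomology of the slices then does not change as they pass through the correct point. Cohomology determines the parity of the number of points over $\F_p$, and the slice through the correct point has exactly one. It follows that $\Omega(p)$ slices have an odd number of points, so the correct point was not isolated after all.

\section{Verifying with Few Random Bits}\label{sec:alg}

In this section we prove Theorem~\ref{thm:alg}. We describe the verifiers over a field $F$ that is either $\C$ or $\F_p$ with $p>n^2$. We may assume that $n$ is large, so that any fixed rational bilinear algorithm is valid over $F$.

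For integer inputs we proceed as in~\cite{Kuennemann18}. A sieve finds $\Oh(1)$ primes above $n^2$, each of size $\Oh(n^2)$, whose product exceeds all possible entries of $AB-C$ in absolute value. We run the verifier modulo each of them with the same random bits, and accept if all runs accept. A wrong product is wrong modulo at least one of the primes. Throughout, we pad matrices with zeros so that block sizes are integers, and we rescale $\eps$ at the end.

\begin{proof}[Proof of Theorem~\ref{thm:alg}(i)]
Let $m$ be a power of two with $m=\Theta(n^{\rho/2})$. Split $A$ into row blocks $A_0,\dots,A_{m-1}$, split $B$ into column blocks $B_0,\dots,B_{m-1}$, and split $C$ into the corresponding blocks $C_{ij}$. Choose $s,t\in\{1,\dots,4m\}$ at random and test whether
\[ \Big(\sum_i s^iA_i\Big)\Big(\sum_j t^jB_j\Big)=\sum_{i,j}s^it^jC_{ij}. \]
If $AB\ne C$, some entry of the difference is a nonzero polynomial in $s,t$ of degree less than $2m$. It vanishes with probability less than $1/2$. The three sums cost $\Oh(n^2)$ operations, and the remaining product has format $\langle n/m,n,n/m\rangle$.
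\end{proof}

\paragraph*{A reduction step}
Take a bilinear algorithm $XY=\sum_{r=1}^R u_r(X)v_r(Y)W_r$ for $\langle m_1,m_2,m_3\rangle$. Applied to block matrices, it gives $AB=\sum_r W_r\otimes u_r(A)v_r(B)$. Let $A(t)$ and $B(t)$ be the matrix polynomials of degree less than $R$ with $A(r)=u_r(A)$ and $B(r)=v_r(B)$ for $r=1,\dots,R$.

To reduce the claim $AB=C$, the verifier reads matrices $P_1,\dots,P_{2R-1}$ from the certificate. Let $P(t)$ be the matrix polynomial of degree at most $2R-2$ with $P(r)=P_r$. The verifier rejects unless
\begin{equation}\label{eq:check}
C=\sum_{r=1}^R W_r\otimes P_r.
\end{equation}
It then chooses $t$ at random from $\{1,\dots,S\}$ and continues with the claim $A(t)B(t)=P(t)$.

\begin{lemma}\label{lem:step}
If $AB=C$, then $P_r=A(r)B(r)$ passes \eqref{eq:check} and makes every new claim true. If $AB\ne C$ and \eqref{eq:check} holds, then the new claim is true with probability less than $2R/S$.
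\end{lemma}
\begin{proof}
The polynomial $A(t)B(t)$ has degree at most $2R-2$, which gives the first statement. In the second case $P_r\ne A(r)B(r)$ for some $r\le R$. Thus $P(t)-A(t)B(t)$ is nonzero and has at most $2R-2$ roots.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}(ii)]
Since $\omega(2,1,2)=4$ by~\cite[Theorem 1.2]{AmanovBZ26}, there is a constant $m_0$ and a rational algorithm for $\langle m_0^2,m_0,m_0^2\rangle$ of rank $m_0^\tau$ with $4\le\tau\le4+\eps$. Take its largest Kronecker power of rank $R=m^\tau\le n^\rho$. Apply one reduction step, with $S=\Theta(R)$ a power of two that is at least $4R$.

The certificate has $\Oh(Rn^2/m^4)=\Oh(n^{2+\eps})$ entries. The check \eqref{eq:check} applies a Kronecker power of a fixed matrix to $n^2/m^4$ vectors of length $R$. Applying one factor at a time takes $\tOh(Rn^2/m^4)$ operations. The Lagrange coefficients $\lambda_r(t)$ take $\Oh(R^2)$ operations, after which $P(t)$ takes time linear in the certificate. To obtain $A(t)$, we first form the linear form $\sum_r\lambda_r(t)u_r$ in time $\tOh(Rm^3)=\Oh(n^2)$, and then apply it to the blocks of $A$ in time $\Oh(n^2)$. We obtain $B(t)$ in the same way.

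The last claim has format $\langle n/m^2,n/m,n/m^2\rangle$ with $m=n^{\rho/4-\Oh(\eps)}$, and we check it by multiplying.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}(iii)]
Fix a rational algorithm for $\langle m_0,m_0,m_0\rangle$ of rank $m_0^\tau$ with $\tau\le\omega+\eps$, and let $L=\lceil1/\eps\rceil$. Take its largest Kronecker power of rank $R=m^\tau\le n^{\rho/L}$. Apply $L$ reduction steps in succession, with $S=\Theta(R)$ a power of two that is at least $4LR$. For each step and each outcome of the earlier random choices, the certificate stores one list $P_1,\dots,P_{2R-1}$. The verifier reads only the $L$ lists that it needs.

It uses $L\log S\le\rho\log n+\Oh(1)$ random bits, and by Lemma~\ref{lem:step} it errs with probability at most $2LR/S\le1/2$. Done naively, each step costs $\tOh(Rn^2)=\tOh(n^{2+\eps})$. The last claim has size $n/m^L=\Oh(n^{1-\rho/\tau})$ and is checked in time $\tOh(n^{\tau-\rho})$.

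The lists for step $j$ have $\Oh(R^jn^2/m^{2j})$ entries in total. Hence the certificate has length $\Oh(n^{2+\rho(1-2/\tau)})$, which is $\Oh(n^{2+\rho/9+\eps})$ because $\omega\le9/4$.
\end{proof}

\section{A Tight Lower Bound without Certificates}\label{sec:nocert}

In this section we prove Theorem~\ref{thm:nocert}. The two lemmas below are used again in Section~\ref{sec:cert}.

\paragraph*{Arcs}
Let $k_0$ be a field of characteristic zero. Let $x$ be a tuple of elements that are algebraically independent over $k_0$, containing two disjoint subtuples $a=(a_i)$ and $b=(b_j)$. Let $w_0$ be an $m$-tuple of elements that are algebraic over $k_0(x)$. Take further indeterminates $\xi=(\xi_1,\dots,\xi_c)$, and let $E$ be the algebraic closure of $k_0(x,\xi)$.

Suppose that $h=(h_1,\dots,h_c)$ consists of rational functions in $k_0(X,W)$ that are defined at $(x,w_0)$. An \emph{arc for $h$} is a tuple $w(\mu)\in E[[\mu^{1/e}]]^m$, for some $e\ge1$, such that
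\[ w(0)=w_0\qquad\text{and}\qquad h(x,w(\mu))=\mu\xi. \]
The partial derivatives with respect to the entries of $x$ and $\xi$ extend uniquely to $E$. We extend them to $E((\mu^{1/e}))$ coefficient by coefficient, so that on power series they commute with setting $\mu=0$. Write $\partial_i=\partial/\partial a_i$ and $\partial'_j=\partial/\partial b_j$.

\begin{lemma}\label{lem:arc}
Suppose that $h$ is computed over $k_0$ with $L$ nonscalar multiplications and divisions, with no division by zero at $(x,w_0)$, and that $h$ has an arc. Then there is a matrix $\Lambda\in E^{c\times m}$ of rank $c$ such that the tensor $(\Lambda\,\partial_i\partial'_jw_0)_{i,j}$ has border rank at most $2L$.
\end{lemma}
\begin{proof}
For an intermediate result $f$, write $\hat f=f(x,w(\mu))$ and define the matrix
\[ \Delta(f)=\Big(\partial_i\partial'_j\hat f-\sum_{l=1}^m\frac{\partial f}{\partial W_l}(x,w(\mu))\cdot\partial_i\partial'_jw_l(\mu)\Big)_{i,j}. \]
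The map $\Delta$ is $k_0$-linear and vanishes on constants and on variables. The product rule gives
\[ \Delta(fg)=\hat f\,\Delta(g)+\hat g\,\Delta(f)+(\partial_i\hat f\cdot\partial'_j\hat g)_{i,j}+(\partial_i\hat g\cdot\partial'_j\hat f)_{i,j}. \]
For a quotient $q=f/g$, we apply this to $f=qg$ and solve for $\Delta(q)$. By induction, all matrices $\Delta(f)$ lie in the span of $2L$ matrices of rank at most one over $E((\mu^{1/e}))$.

Let $J$ be the $c\times m$ Jacobian of $h$ with respect to $W$ at $(x,w(\mu))$. We have $\partial_i\partial'_j\hat h_r=\partial_i\partial'_j(\mu\xi_r)=0$. So the matrices $-\Delta(h_r)$ are the slices of the tensor $(J\,\partial_i\partial'_jw(\mu))_{i,j}$, which therefore has rank at most $2L$.

Differentiating the equation of the arc with respect to $\xi$ gives $J\cdot\partial w/\partial\xi=\mu I$. Hence $J$ has rank $c$. Let $J_0$ be a $c\times c$ submatrix whose determinant has the least order in $\mu$. By Cramer's rule, $J_0^{-1}J$ has entries in $E[[\mu^{1/e}]]$, and it contains an identity block. The tensor $(J_0^{-1}J\,\partial_i\partial'_jw(\mu))_{i,j}$ still has rank at most $2L$. Now set $\mu=0$ and use \ref{f:br}.
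\end{proof}

\begin{lemma}\label{lem:codim}
Let $f_1,\dots,f_s\in k_0(X,W)$ be defined and zero at $(x,w_0)$. Suppose that the common zero set of the $f_r(x,\cdot)$, over an algebraically closed field, has dimension $m-c$ at $w_0$. Then some tuple $h$ of $c$ rational linear combinations of the $f_r$ has an arc.
\end{lemma}
\begin{proof}
Choose $h_1,\dots,h_c$ in turn. For $r<c$, every component through $w_0$ of the zero set of $h_1,\dots,h_r$ has dimension greater than $m-c$, so some $f_l$ is not identically zero on it. A generic rational combination $h_{r+1}$ is therefore identically zero on none of them, and the dimension at $w_0$ drops by one.

In the end there is an affine $c$-plane $\Pi$ through $w_0$, defined over $E$, in which $w_0$ is an isolated zero of $h(x,\cdot)$. The $c$ equations $h(x,w)=\mu\xi$ define a subset of $\Pi\times\Aff^1$ of dimension at least one at $(w_0,0)$. Take a curve in it through this point. Since $w_0$ is isolated, $\mu$ is not identically zero on the curve. The Puiseux expansion of a branch is an arc.
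\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nocert}]
Let $k_0$ be the field generated by the constants of the $K\le n^\rho$ trees. Choose $A,B\in\C^{n\times n}$ with algebraically independent entries over $k_0$. Put $x=(a,b)=(A,B)$ and $w_0=AB$.

For each tree $\sigma$ that accepts $(A,B,AB)$, consider the rational functions that are found to be zero along its path. With $A$ and $B$ fixed, let $V_\sigma\subseteq\C^{n\times n}$ be their common zero set, and let $c_\sigma$ be its codimension at $AB$. Every $C\in V_\sigma$ sufficiently close to $AB$ follows the same path. These trees form a majority, so soundness implies that $AB$ is an isolated point of $\bigcap_\sigma V_\sigma$. Codimension at a point is subadditive under intersection, which gives $\sum_\sigma c_\sigma\ge n^2$. Fix $\sigma$ with $c=c_\sigma\ge n^2/K$.

By Lemmas~\ref{lem:codim} and~\ref{lem:arc}, there is a $c$-dimensional space of linear forms in the entries of the product whose computation has border rank at most $2T$ over $E$. The spaces with this property form a closed subset of a Grassmannian that is stable under $\mathrm{GL}_n\times\mathrm{GL}_n$. By the Borel fixed point theorem, one of them is fixed by all pairs of upper triangular matrices. The diagonal matrices act on distinct entries by distinct characters, so this space is spanned by $c$ entries. After reordering rows and columns, their positions form a Young diagram.

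Let $\lambda_1\ge\dots\ge\lambda_n$ be its row lengths. Since $\sum_{u\le n}1/u\le1+\ln n$, there is a $u$ with $u\lambda_u\ge c/(1+\ln n)$. Put $v=\lambda_u$. The diagram contains a $u\times v$ rectangle, so $\BR(\langle u,n,v\rangle)\le2T$. Multiplying by the transposed tensor gives
\[ \BR(\langle uv,n^2,uv\rangle)\le4T^2. \]
Write $uv=n^{2\gamma}$. Then \ref{f:br} gives $n^{\omega(\gamma,1,\gamma)}\le2T$. As $n^{2\gamma}\ge n^{2-\rho}/(1+\ln n)$, the claim follows from \ref{f:exp}.
\end{proof}

By \ref{f:exp}, the exponent in Theorem~\ref{thm:nocert} is at least $\omega-\rho\omega/3$. This gives the first row of the table.

\section{A Tight Lower Bound with Certificates over Prime Fields}\label{sec:cert}

We derive Theorem~\ref{thm:cert} from a statement about constraint systems for arbitrary bilinear maps.

\begin{theorem}\label{thm:systems}
Let $\beta$ be a bilinear map with integer coefficients, let $s$ and $q$ be positive integers, and let $\delta>0$. Suppose that for infinitely many primes $p$ there is a system of $s$ rank-one constraints over $\F_p$, in variables $a,b,z$ and $q$ auxiliary variables $y$, such that
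\begin{enumerate}[label=(\roman*)]
\item every solution over $\F_p$ satisfies $z=\beta(a,b)$, and
\item at least a $\delta$ fraction of the pairs $(a,b)$ extend to a solution over $\F_p$.
\end{enumerate}
Then $\BR(\beta)\le18s$.
\end{theorem}

We treat all these primes at once by passing to a nonprincipal ultraproduct $k$ of the fields $\F_p$; see~\cite{FriedJ08}. It is a field of characteristic zero. A first-order statement holds in $k$ exactly if it holds for almost all $p$, in the sense of the ultrafilter. Moreover, $k$ is \emph{countably saturated}: countably many first-order conditions can be met simultaneously if every finite subset of them can. In particular, a countable definable subset of $k^m$ is finite.

\subsection{The Gradient near an Isolated Zero}

The following proposition takes the place of the dimension argument in Lemma~\ref{lem:codim}.

\begin{prop}\label{prop:gradient}
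Let $G\in k[W_1,\dots,W_m]$ have only finitely many zeros in $k^m$. Let $w_0$ be one of them, and suppose that $\nabla G(w_0)=0$. Let $\mathcal L\subseteq\Aff^{2m+1}$ be the Zariski closure of
\[ \{(w,\xi,\mu):\ \mu\ne0,\ \nabla G(w)=\mu\xi\}. \]
Then $\mathcal L$ contains $\{w_0\}\times\Aff^m\times\{0\}$.
\end{prop}

The proof uses two groups of standard results. For the first, let $X=\{G=0\}\subseteq\C^m$ be a hypersurface, and let $\mathcal G$ be the constant sheaf $\F_2$ on $X$, extended by zero to $\Proj^m(\C)$. Its \emph{microsupport} $\MS(\mathcal G)$ is a closed conic set of cotangent vectors with the following properties~\cite{KashiwaraS90}.
\begin{enumerate}[label=(M\arabic*)]
\item\label{m:strata} It is contained in the union of the conormal varieties of finitely many irreducible subvarieties $Z\subseteq\Proj^m$, namely the closures of the strata of a suitable algebraic stratification (Chapter~VIII).
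\item\label{m:limit} Each of its covectors at a point $w_0\in\C^m$ is a limit of covectors $\lambda_j\,dG(w_j)$ with $\lambda_j\in\C$ and $w_j\to w_0$ (Corollary~6.4.4 and Remark~6.2.8, applied to the inverse image under $G$ of the skyscraper sheaf at $0$).
\item\label{m:radon} If it contains no nonzero conormal vector of a hyperplane $H_0\subset\Proj^m$, then the groups $H^i_c(X\cap H,\F_2)$ form locally constant sheaves as $H$ varies near $H_0$ (Propositions~5.4.4 and~5.4.5, applied to the incidence variety of points and hyperplanes; see also~\cite{Brylinski86}).
\end{enumerate}
The second group concerns \'etale cohomology~\cite{Deligne77}. Let $\pi\colon X\to\Aff^1$ be a morphism of affine schemes of finite type over a finitely generated ring in which $2$ is invertible. The sheaf $\mathcal F=\bigoplus_iR^i\pi_!\F_2$ is constructible and commutes with base change. Over $\C$ it agrees with its topological counterpart. At a point $t$ with values in $\F_p$, the trace formula gives
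\begin{equation}\label{eq:trace}
\#\pi^{-1}(t)(\F_p)\equiv\operatorname{tr}(\mathrm{Frob}\mid\mathcal F_t)\pmod 2.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:gradient}]
Let $\mathcal R\subset k$ be the ring generated by $1/2$, the coordinates of $w_0$ and the coefficients of $G$. Embed its field of fractions in $\C$. The variety $\mathcal L$ is defined over this field, so we may test the claim over $\C$. Suppose that it fails. Then $\Xi=\{\xi:(w_0,\xi,0)\in\mathcal L\}$ is a proper Zariski closed subset of $\C^m$, and it is stable under scaling.

\emph{Choosing a direction.} Since $\nabla G(w_0)=0$, a nonzero limit in \ref{m:limit} must have $|\lambda_j|\to\infty$. Taking $\mu=1/\lambda_j$ shows that every nonzero covector of $\MS(\mathcal G)$ at $w_0$ lies in $\Xi$.

Choose a nonzero $\xi\in\Z^m\setminus\Xi$ such that the hyperplane $H_0=\{\xi\cdot(w-w_0)=0\}$ has two further properties. First, it contains no zero of $G$ in $k^m$ other than $w_0$. Second, its projective closure does not belong to the dual variety of any $Z\ne\{w_0\}$ from \ref{m:strata}.

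Each requirement excludes only a proper closed set of vectors $\xi$, so such a choice exists. For the second one, note that the hyperplanes through $w_0$ form a hypersurface in the dual projective space. A dual variety is irreducible or empty, and it is never the whole space. If it contains this hypersurface, then it equals it, and biduality gives $Z=\{w_0\}$.

\emph{The slices have constant cohomology.} By our choice, $\MS(\mathcal G)$ contains no nonzero conormal vector of the projective closure of $H_0$. Let $X=\{G=0\}$ over $\mathcal R$, let $\pi(w)=\xi\cdot(w-w_0)$, and let $\mathcal F$ be the sheaf defined above. By \ref{m:radon}, over $\C$ this sheaf is locally constant near $0$. Being constructible, it is locally constant on a Zariski neighborhood of $0$. After inverting one nonzero element of $\mathcal R$, it is locally constant on an open set $U\subseteq\Aff^1_{\mathcal R}$ that contains the zero section.

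Let $\mathcal F^0$ be the restriction of $\mathcal F$ to the zero section, pulled back to $U$. The isomorphisms from $\mathcal F$ to $\mathcal F^0$ are parametrized by a finite \'etale cover of $U$, which has a point over the zero section, namely the identity. Over the field of fractions of $\mathcal R$, the component through this point is a smooth connected curve with a rational point. It is therefore geometrically irreducible. After inverting another element of $\mathcal R$, it extends to a component $Y$ of the cover whose fibers over $\mathcal R$ are all geometrically irreducible curves.

\emph{Counting points.} The ring $\mathcal R$ is finitely presented, so its inclusion in $k$ comes from homomorphisms $\mathcal R\to\F_p$ for almost all $p$. Reduce along them. By the Lang--Weil bound~\cite{LangW54}, $Y$ has $p-\Oh(\sqrt p)$ points over $\F_p$, with a constant that does not depend on $p$. They lie over $\Omega(p)$ distinct values $t\in\F_p$.

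For each such $t$, the Frobenius modules $\mathcal F_t$ and $\mathcal F_0$ are isomorphic. By \eqref{eq:trace}, the slices $\pi^{-1}(t)$ and $\pi^{-1}(0)$ have the same number of points modulo $2$. By the choice of $H_0$, the latter slice has exactly one point for almost all $p$. So $G$ has $\Omega(p)$ zeros over $\F_p$ for almost all $p$, and hence infinitely many in $k^m$. This is a contradiction.
\end{proof}

\subsection{From Constraint Systems to Border Rank}

\begin{proof}[Proof of Theorem~\ref{thm:systems}]
The given systems define a system $f_1=\dots=f_s=0$ over $k$, in which each $f_r$ costs one multiplication. All its solutions over $k$ satisfy $z=\beta(a,b)$. Choose a non-square $d\in k$ and put
\[ g_0=0,\qquad g_r=g_{r-1}^2-d\,f_r^2,\qquad g=g_s. \]
The zeros of $g$ over $k$ are exactly the solutions of the system, and $\nabla g$ vanishes at each of them. The polynomial $g$ costs at most $3s$ multiplications. Let $k_0\subset k$ be the countable field generated by $d$ and the coefficients of the system.

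By (ii) and the Schwartz--Zippel lemma, the pairs $(a,b)$ that extend to a solution do not all lie on one hypersurface. By saturation, there is a solution whose entries $a,b$ are algebraically independent over $k_0$. Among all such solutions, choose one of maximal transcendence degree over $k_0$. Split its auxiliary part as $y=(y',y'')$, so that $x=(a,b,y')$ is a transcendence basis. This is possible because $z=\beta(a,b)$. Put
\[ w_0=(z,y'')\in k^m\qquad\text{and}\qquad G(W)=g(x,W). \]
By maximality, every zero of $G$ in $k^m$ is algebraic over $k_0(x)$. The set of these zeros is thus countable, and hence finite. So Proposition~\ref{prop:gradient} applies.

The variety $\mathcal L$ is geometrically irreducible of dimension $m+1$, since it is parametrized by $(w,\mu)$. By the proposition, it dominates the space of vectors $\xi$. Its fiber over a generic $\xi$ is therefore a curve, and $\mu$ is not identically zero on any component of this curve. Again by the proposition, the curve passes through $(w,\mu)=(w_0,0)$. The Puiseux expansion of a branch at this point is an arc for $h=\nabla_Wg$.

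By \ref{f:bs}, the tuple $h$ costs at most $9s$ multiplications. We apply Lemma~\ref{lem:arc} with $c=m$. The matrix $\Lambda$ is then invertible, so the tensor $(\partial_i\partial'_jw_0)_{i,j}$ has border rank at most $18s$. Its slices that belong to $z=\beta(a,b)$ form the tensor of $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cert}]
Take a verifier over a field $F$. Fix a majority of its trees and an accepting path in each. We express by rank-one constraints that the input follows these paths, as follows.
\begin{itemize}
\item Linear operations are absorbed into affine forms.
\item A product of $u$ and $v$ gets a new variable $w$ and the constraint $uv=w$.
\item A quotient $u/v$ gets new variables $v',w$ and the constraints $vv'=1$ and $uv'=w$.
\item A test on $u$ gets the constraint $u=0$, or $uu'=1$ with a new variable $u'$, according to its outcome.
\end{itemize}
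The system has at most $2KT$ constraints. It has at most $4KT$ auxiliary variables, counting the entries of the certificate that are read. Every solution over $F$ satisfies $C=AB$. There are at most $2^{KT}$ combinations of paths through the $K$ trees. So if $F=\F_p$, one of these systems is solvable for at least a $2^{-KT}$ fraction of the pairs $(A,B)$.

Suppose that verifiers with $KT<n^\omega/36$ exist for infinitely many primes. Infinitely many of them share the same $K$ and $T$. Theorem~\ref{thm:systems} and \ref{f:br} then give
\[ n^\omega\le\BR(\langle n,n,n\rangle)\le36KT, \]
a contradiction. This proves the theorem for prime fields.

For $F=\C$, let $k_0$ be generated by the constants of the verifier. Take a system that is solvable for some pair $(A,B)$ with algebraically independent entries over $k_0$. Choose $x$ and $w_0$ from a solution of maximal transcendence degree, as in the preceding proof. The solutions with this value of $x$ form a countable algebraic set, which is finite. Lemma~\ref{lem:codim} with $c=m$ and Lemma~\ref{lem:arc} now give $n^\omega\le4KT$.
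\end{proof}

\section{Open Questions}\label{sec:open}

K\"unnemann's question remains open on the word RAM, for both integer and Boolean products. If $\omega=9/4$, then Theorem~\ref{thm:cert} shows that a positive answer based on modular arithmetic must use that the prime is small in terms of $n$. Can this be exploited to reach time $n^{9/4-\eps}$? In the other direction, can $p_0(n)$ be taken to be $2^{\mathrm{poly}(n)}$?

For certificates of length $n^{2+\eps}$, our bounds leave the number of random bits between $(\omega-2)\log n$ and $(2-\sqrt3)\log n$. We do not know the correct value. We also do not know whether Theorem~\ref{thm:nocert} holds over large prime fields, where the subadditivity of codimension is no longer available.

\end{document}
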